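\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\Ptwo}{\mathcal{P}^2}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assA}{Assumptions A}
\newtheorem*{assB}{Assumption B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short existence proof for coarse correlated solutions\\
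of mean field games in open loop strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Campi, Cannerozzi and Fischer on the existence of coarse correlated solutions for continuous time mean field games in open loop strategies. The population is first restricted to finitely many strategies, so that an equilibrium is given by Brouwer's theorem on a simplex. One passage to the limit then produces an equilibrium of the original game. The initial law needs only a finite second moment. A brief proof of the companion approximation theorem for the $N$-player game is included.
\end{abstract}

\section{Introduction}

In a coarse correlated equilibrium (CCE), a mediator draws the players' strategies at random, and no player gains by opting out before the draw \cite{MV}. Campi, Cannerozzi and Fischer \cite{CCF} brought this notion to the continuous time mean field games (MFGs) of Lasry and Lions \cite{LL} and Huang, Malham\'e and Caines \cite{HMC}. They proved that a coarse correlated solution exists under a convexity assumption \cite[Theorem 6.1]{CCF}, and that every such solution yields approximate CCEs for large finite games \cite[Theorem 5.1]{CCF}. The main purpose of this paper is to simplify the proof of the existence theorem.

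\smallskip
We know of two routes to that theorem. The one taken in \cite{CCF} follows Hart and Schmeidler \cite{HS}. It applies Fan's minimax theorem to a zero-sum game whose strategies are laws and kernels on spaces of paths, relaxed controls and flows of measures. An open loop recommendation is then recovered through the mimicking theorem of Brunick and Shreve \cite{BS}, a measurable selection, and strong solvability of equations with a measurable drift and a random parameter. The second route, pointed out in \cite{CCF}, uses the fact that a Nash solution is also a coarse correlated one. Lacker \cite{La} constructs Markovian Nash solutions by applying a set-valued fixed point theorem to relaxed controlled martingale problems, followed again by mimicking and selection. Veretennikov's theorem \cite{Ve} turns them into open loop solutions.

A related line of work states the whole problem as a linear program on occupation measures. See Dumitrescu, Leutscher and Tankov \cite{DLT} for Nash solutions, and Campi, Cannerozzi and Tzouanas \cite{CCT} for optimal CCEs in one dimension, with bounded drift and scalar interactions.

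\smallskip
All of these approaches enlarge the strategy set to a compact one and then look for an equilibrium in the enlarged game. We reverse the order: we solve finite games in the original strategies, and use compactness only to pass to the limit along the resulting sequence. This gives the following.
\begin{itemize}[label=--]
\item A proof of the existence theorem on the original probability space. It uses no martingale problem, no mimicking theorem, no minimax theorem and no set-valued map. It produces a solution with deterministic recommendation and flow.
\item A proof of the approximation theorem. The construction and the coupling are those of \cite{CCF}, which builds on \cite{CF}. The estimates reduce to one pathwise inequality, uniform in the deviation.
\end{itemize}
In both results, a second moment of the initial law replaces the moment of order greater than four required in \cite{CCF}.

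\smallskip
The ingredients are classical, and our contribution is the way they are combined. The finite games are nonatomic games in the sense of Schmeidler \cite{Sc}. Their flows come from the usual McKean--Vlasov contraction \cite{Sz}, and their equilibria from the finite dimensional variational inequality of Hartman and Stampacchia \cite{HSt}. Reaching infinite strategy sets through finite ones is also an idea of \cite{HS,HSt}. Averaging the drift given the current state goes back to Gy\"ongy \cite{Gy}, and the use of convexity to select an action goes back to Filippov \cite{Fi}; both steps appear in \cite{CCF,La}. In place of the mimicking theorem we use uniqueness for a linear Fokker--Planck equation. Such uniqueness is well known \cite[Chapter 9]{BKRS}, but the case we need has a short direct proof, which we give.

\smallskip
Section \ref{sec:not} lists the assumptions and the results we quote, and Section \ref{sec:mfg} defines the MFG. Existence is proved in Section \ref{sec:ex}, apart from the uniqueness lemma, which is in Appendix \ref{app}. Section \ref{sec:N} treats the $N$-player game and is independent of the existence proof.

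\section{Notations and standing assumptions}\label{sec:not}

Fix $T>0$. Let $\Ptwo$ be the space of probability measures on $\R^d$ with finite second moment, with the $2$-Wasserstein distance $\W$, and put $|m|=\W(m,\delta_0)$. A \emph{flow} is an element of $\M=\mathcal{C}([0,T];\Ptwo)$. For a path or a flow $x$, we write $\|x\|=\sup_t|x_t|$. The integral of $\varphi$ against $m$ is $\langle\varphi,m\rangle$. The letter $C$ denotes constants which may change from line to line.

The data are an action set $A$, an initial law $\nu$, and functions
\[
(b,f):[0,T]\times\R^d\times\Ptwo\times A\to\R^d\times\R,\qquad g:\R^d\times\Ptwo\to\R .
\]
The following conditions are always assumed.

\begin{assA}\leavevmode
\begin{enumerate}[label=\normalfont(A.\arabic*)]
\item $A\subseteq\R^l$ is nonempty and compact, and $\nu\in\Ptwo$.
\item $b,f,g$ are Borel, and $t\mapsto(b,f)(t,0,\delta_0,a_0)$ is bounded for some $a_0\in A$.
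\item There is $L>0$ such that, for all arguments and with $\ell=|x-x'|+\W(m,m')+|a-a'|$,
\begin{align*}
|b(t,x,m,a)-b(t,x',m',a')|&\le L\ell,\\
|(f,g)(t,x,m,a)-(f,g)(t,x',m',a')|&\le L\,(1+|x|+|x'|+|m|+|m'|)\,\ell .
\end{align*}
\end{enumerate}
\end{assA}
Since $A$ is bounded, these are Assumptions A of \cite{CCF}, except for the weaker condition on $\nu$. We put $c=Le^{LT}$ and endow $\M$ with the complete metric
\[
D(m,m')=\sup_{t\in[0,T]}e^{-2ct}\,\W(m_t,m'_t),
\]
which is equivalent to the uniform one.

Let $(\Omega^*,\prob^*)$ be the canonical space of a pair $(\xi,W)$, where $\xi$ has law $\nu$ and $W$ is an independent $d$-dimensional Brownian motion. Let $\mathbb{F}^*$ be the augmented filtration of $(\xi,W)$. We set
\[
R=1+|\xi|+\|W\|\in L^2,\qquad P_t\varphi(x)=\E[\varphi(x+W_t)].
\]

Besides textbook tools, such as the fixed point theorems of Banach and Brouwer, we quote two results. Both routes described in the introduction rely on them as well.
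\begin{enumerate}[label=(\alph*)]
\item \emph{Measurable minimizers} \cite[Theorem 18.19]{AB}. Let $S$ be a measurable space, and let $h:S\times A\to\R$ be measurable in $s$ and continuous in $a$. There is a measurable $\hat a:S\to A$ with $h(s,\hat a(s))=\min_{a\in A}h(s,a)$ for all $s$.
\item \emph{Veretennikov's theorem} (\cite{Ve}; in this form, \cite[Theorem 2.8 and Remark 2.5]{GK}). Let $B:[0,T]\times\R^d\to\R^d$ be Borel with $|B(t,x)|\le C(1+|x|)$. The equation $dX_t=B(t,X_t)dt+dW_t$, $X_0=\xi$, has a continuous $\mathbb{F}^*$-adapted solution.
\end{enumerate}

\section{Formulation of the mean field game}\label{sec:mfg}

An \emph{open loop strategy} is an $A$-valued $\mathbb{F}^*$-progressively measurable process. The set $\A$ of these strategies is a separable metric space for the distance of $L^2(dt\otimes\prob^*)$. For $\alpha\in\A$ and $m\in\M$, the state $X=X^{\alpha,m}$ and the cost are given by
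\begin{gather}
X_t=\xi+\int_0^tb(s,X_s,m_s,\alpha_s)ds+W_t,\label{state}\\
\J(\alpha,m)=\E\Big[\int_0^Tf(t,X_t,m_t,\alpha_t)dt+g(X_T,m_T)\Big].\label{cost}
\end{gather}
Equation \eqref{state} is uniquely solved path by path by Picard iteration. Since $|b(t,x,m,a)|\le C(1+|x|+|m|)$ and $b$ is Lipschitz, Gronwall's lemma gives the pathwise bounds
\begin{align}
|X^{\alpha,m}_t|&\le C\Big(R+\int_0^t|m_s|ds\Big),\label{growth}\\
|X^{\alpha,m}_t-X^{\alpha',m'}_t|&\le c\int_0^t\big(|\alpha_s-\alpha'_s|+\W(m_s,m'_s)\big)ds.\label{stab}
\end{align}
By (A.3) and the Cauchy--Schwarz inequality, they imply
\begin{equation}\label{Jlip}
|\J(\alpha,m)-\J(\alpha',m')|\le C\,(1+\|m\|+\|m'\|)\big(\|\alpha-\alpha'\|_{L^2}+D(m,m')\big).
\end{equation}

The mediator chooses a Polish space $\Omega^0$ with a probability $\prob^0$ on its completed Borel $\sigma$-algebra $\mathcal{F}^{0-}$. The game is played on $\Omega^0\times\Omega^*$, under $\prob=\prob^0\otimes\prob^*$, with the augmentation $\mathbb{F}$ of the filtration $\mathcal{F}^{0-}\otimes\mathbb{F}^*$.

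\begin{definition}[Coarse correlated solution \cite{CCF}]\label{def:cce}
A random variable $\Lambda:\Omega^0\to\A$ is an \emph{admissible recommendation} if there is an $A$-valued $\mathbb{F}$-progressively measurable process $\lambda$ with $\lambda(\omega_0,\cdot)=\Lambda(\omega_0)$ in $\A$ for $\prob^0$-a.e.\ $\omega_0$.

Let $\mu:\Omega^0\to\M$ be a random flow. Define $X^{\lambda,\mu}$ and $\J(\Lambda,\mu)$ by \eqref{state} and \eqref{cost} under $\prob$, with $(\lambda,\mu)$ in place of $(\alpha,m)$. Define $\J(\beta,\mu)$ for $\beta\in\A$ in the same way. The pair $(\Lambda,\mu)$ is a \emph{coarse correlated solution} if it has these two properties:
\begin{enumerate}[label=(\roman*)]
\item Optimality: $\J(\Lambda,\mu)\le\J(\beta,\mu)$ for all $\beta\in\A$.
\item Consistency: $\mu_t=\prob(X^{\lambda,\mu}_t\in\cdot\mid\mu)$ a.s., for all $t\in[0,T]$.
\end{enumerate}
\end{definition}

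\section{Existence of a coarse correlated solution}\label{sec:ex}

In this section we add the convexity condition of \cite{CCF}.

\begin{assB}
For all $(t,x,m)$, the following subset of $\R^d\times\R$ is closed and convex:
\[
K(t,x,m)=\{(b(t,x,m,a),z):\ a\in A,\ z\ge f(t,x,m,a)\}.
\]
\end{assB}

\begin{theorem}[Existence]\label{thm:ex}
Under Assumptions A and B, the mean field game has a coarse correlated solution. More precisely, there are $\alpha\in\A$ and $m\in\M$ such that
\begin{equation}\label{nash}
\Law(X^{\alpha,m}_t)=m_t\quad\forall t\in[0,T],\qquad \J(\alpha,m)\le\J(\beta,m)\quad\forall\beta\in\A .
\end{equation}
\end{theorem}

The proof has two parts. In Section \ref{sec:finite} we let the population split among finitely many strategies, and obtain \eqref{nash} up to vanishing errors. In Section \ref{sec:pure} we replace this sequence of populations by a single strategy, which has the limiting flow and no greater cost. Only the second part uses Assumption B.

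\subsection{The auxiliary finite games}\label{sec:finite}

A \emph{mixture} is a finitely supported probability measure $\pi$ on $\A$. Its flow and its average cost in the environment $m\in\M$ are
\[
\Phi(\pi,m)_t=\int\Law(X^{\alpha,m}_t)\,\pi(d\alpha),\qquad \J(\pi,m)=\int\J(\alpha,m)\,\pi(d\alpha).
\]
By \eqref{growth} and dominated convergence, $\Phi(\pi,m)\in\M$. Using the same $\alpha$, $\xi$ and $W$ in two environments, we obtain from \eqref{stab} that
\[
\W(\Phi(\pi,m)_t,\Phi(\pi,m')_t)\le c\int_0^t\W(m_s,m'_s)ds\le\tfrac12e^{2ct}D(m,m').
\]
Thus
\begin{equation}\label{contr}
D(\Phi(\pi,m),\Phi(\pi,m'))\le\tfrac12D(m,m'),
\end{equation}
and $\Phi(\pi,\cdot)$ has a unique fixed point, which we call $m^\pi$.

\begin{proposition}\label{prop:finite}
There are a flow $m$ and mixtures $(\pi_n)_{n\ge1}$ such that
\[
\Phi(\pi_n,m)\to m\ \text{ in }\M,\qquad \limsup_n\J(\pi_n,m)\le\inf_{\beta\in\A}\J(\beta,m).
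\]
\end{proposition}

\begin{proof}
\emph{Step 1: uniform bounds.} Taking $L^2$ norms in \eqref{growth} gives $|m^\pi_t|\le C(1+\int_0^t|m^\pi_s|ds)$. By Gronwall's lemma and \eqref{growth} again,
\begin{equation}\label{dom}
\|m^\pi\|\le C,\qquad\|X^{\alpha,m^\pi}\|\le CR,
\end{equation}
with $C$ independent of $\pi$ and $\alpha$. The measures $m^\pi_t$ therefore have uniformly integrable second moments, so they all lie in one compact subset of $\Ptwo$. The drift of $X^{\alpha,m^\pi}$ is also bounded by $CR$, so $\W(m^\pi_t,m^\pi_s)\le C|t-s|^{1/2}$. By the Arzel\`a--Ascoli theorem, the family of all flows $m^\pi$ is relatively compact in $\M$.

\smallskip
\emph{Step 2: equilibrium among $n$ strategies.} Let $(\beta^k)_{k\ge1}$ be dense in $\A$. Identify a point $p$ of the simplex $S_n=\{p\in[0,1]^n:\sum_kp_k=1\}$ with the mixture $\sum_kp_k\delta_{\beta^k}$.

Two indices with laws $p$ and $p'$ can be drawn, independently of $(\xi,W)$, so that they differ with probability at most $|p-p'|_1$. Hence \eqref{dom} and \eqref{contr} give
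\[
D(m^p,m^{p'})\le D(\Phi(p,m^p),\Phi(p',m^p))+\tfrac12D(m^p,m^{p'})\le C|p-p'|_1^{1/2}+\tfrac12D(m^p,m^{p'}).
\]
So $p\mapsto m^p$ is continuous, and by \eqref{Jlip} so is the vector of costs $v(p)=(\J(\beta^k,m^p))_{k\le n}$.

Let $\Pi$ be the Euclidean projection onto $S_n$. By Brouwer's theorem, some $p\in S_n$ satisfies $p=\Pi(p-v(p))$. This means that $v(p)\cdot(p'-p)\ge0$ for all $p'\in S_n$. Call this point $\pi_n$, and put $m^n=m^{\pi_n}$. Taking for $p'$ the vertices of $S_n$, we get
\begin{equation}\label{finiteeq}
\J(\pi_n,m^n)\le\J(\beta^k,m^n),\qquad k\le n.
\end{equation}

\emph{Step 3: the limit.} By Step 1, $m^n$ converges to some $m\in\M$ along a subsequence, to which we restrict. By \eqref{contr}, $D(\Phi(\pi_n,m),m)\le\frac32D(m^n,m)\to0$. By \eqref{Jlip}, $\J(\cdot,m^n)\to\J(\cdot,m)$ uniformly on $\A$. Thus \eqref{finiteeq} yields $\limsup_n\J(\pi_n,m)\le\J(\beta^k,m)$ for every $k$. The claim follows because $(\beta^k)$ is dense and $\J(\cdot,m)$ is continuous.
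\end{proof}

\subsection{From mixtures to a single open loop strategy}\label{sec:pure}

\begin{proposition}\label{prop:pure}
Let Assumption B hold. Let $m\in\M$, and let $\pi_n$ be mixtures with $\Phi(\pi_n,m)\to m$ in $\M$. Then there is $\alpha\in\A$ such that
\[
\Law(X^{\alpha,m}_t)=m_t\quad\forall t\in[0,T],\qquad\J(\alpha,m)\le\limsup_n\J(\pi_n,m).
\]
\end{proposition}

\begin{proof}
The flow $m$ is fixed, so we let constants depend on it, and write $b(t,x,a)$, $f(t,x,a)$ and $g(x)$ for $b(t,x,m_t,a)$, $f(t,x,m_t,a)$ and $g(x,m_T)$.

\smallskip
\emph{Step 1: occupation measures.} Define measures $Q_n$ on $[0,T]\times\R^d\times A$ by
\[
\langle h,Q_n\rangle=\int\E\Big[\int_0^Th(t,X^{\alpha,m}_t,\alpha_t)dt\Big]\pi_n(d\alpha).
\]
Since $\|X^{\alpha,m}\|\le CR$ by \eqref{growth}, we have
\begin{equation}\label{tail}
\lim_{r\to\infty}\sup_n\,\langle(1+|x|^2)\mathbf 1_{\{|x|>r\}},Q_n\rangle=0.
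\end{equation}
In particular, $Q_n$ converges weakly along a subsequence, to which we restrict. The limit $Q$ has $(t,x)$-marginal $dt\,m_t(dx)$, because $\Phi(\pi_n,m)\to m$. We claim that
\begin{equation}\label{stable}
\langle h,Q_n\rangle\to\langle h,Q\rangle
\end{equation}
whenever $h$ is Borel, continuous in $(x,a)$, and $|h|\le C(1+|x|^2)$.

This is the stable convergence of \cite{JM}, used similarly in \cite{DLT}, and it is quickly checked. By \eqref{tail} and a continuous cutoff, we may assume that $h=0$ for large $|x|$. Then $t\mapsto h(t,\cdot,\cdot)$ is a bounded measurable map into the separable Banach space $\mathcal{C}_0(\R^d\times A)$. Given $\eps>0$, there is thus a continuous map $\tilde h$ into that space with $\int_0^T\sup_{x,a}|h-\tilde h|\,dt\le\eps$. All the measures $Q_n$ and $Q$ have time marginal $dt$, so replacing $h$ by $\tilde h$ changes each integral by at most $\eps$. For $\tilde h$, \eqref{stable} is weak convergence. The claim follows.

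\smallskip
\emph{Step 2: a feedback.} Disintegrate $Q=dt\,m_t(dx)\,q_{t,x}(da)$ and put
\[
(B,F)(t,x)=\int_A(b,f)(t,x,a)\,q_{t,x}(da).
\]
These functions are Borel, and $|B(t,x)|\le C(1+|x|)$. The point $(B,F)(t,x)$ is an average of points of the closed convex set $K(t,x,m_t)$, so it belongs to that set. In other words, the function
\[
a\mapsto|b(t,x,a)-B(t,x)|+(f(t,x,a)-F(t,x))^+
\]
has minimum zero. A measurable minimizer $\hat a(t,x)$ then satisfies
\begin{equation}\label{select}
b(t,x,\hat a(t,x))=B(t,x),\qquad f(t,x,\hat a(t,x))\le F(t,x).
\end{equation}
By Veretennikov's theorem, there is a continuous $\mathbb{F}^*$-adapted solution $X$ of $dX_t=B(t,X_t)dt+dW_t$, $X_0=\xi$. Set $\alpha_t=\hat a(t,X_t)$. Then $\alpha\in\A$, and by \eqref{select} the process $X$ solves \eqref{state}. Hence $X=X^{\alpha,m}$.

\smallskip
\emph{Step 3: the flow.} Fix $t$ and $\varphi\in\mathcal{C}_c^\infty(\R^d)$. For any $\beta\in\A$, It\^o's formula for $s\mapsto P_{t-s}\varphi(X^{\beta,m}_s)$ gives
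\begin{equation}\label{ito}
\E[\varphi(X^{\beta,m}_t)]=\langle P_t\varphi,\nu\rangle+\E\Big[\int_0^tb(s,X^{\beta,m}_s,\beta_s)\cdot\nabla P_{t-s}\varphi(X^{\beta,m}_s)\,ds\Big].
\end{equation}
Integrate against $\pi_n(d\beta)$ and apply \eqref{stable} to $h(s,x,a)=\mathbf 1_{\{s\le t\}}\,b(s,x,a)\cdot\nabla P_{t-s}\varphi(x)$. We obtain
\begin{equation}\label{FP}
\langle\varphi,m_t\rangle=\langle P_t\varphi,\nu\rangle+\int_0^t\langle B(s,\cdot)\cdot\nabla P_{t-s}\varphi,m_s\rangle\,ds,\qquad t\in[0,T],\ \varphi\in\mathcal{C}_c^\infty(\R^d).
\end{equation}
By \eqref{ito} with $\beta=\alpha$, the flow $(\Law(X_t))_t\in\M$ solves the same linear equation. By Lemma \ref{lem:unique}, $\Law(X_t)=m_t$ for all $t$.

\smallskip
\emph{Step 4: the cost.} By Step 3 and \eqref{select},
\[
\J(\alpha,m)\le\int_0^T\langle F(t,\cdot),m_t\rangle dt+\langle g,m_T\rangle=\langle f,Q\rangle+\langle g,m_T\rangle=\lim_n\J(\pi_n,m).
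\]
The last equality uses \eqref{stable} for the running cost. For the terminal cost, it uses that $g$ is continuous with quadratic growth and that $\Phi(\pi_n,m)_T\to m_T$ in $\W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}

Apply Proposition \ref{prop:pure} to the flow and the mixtures of Proposition \ref{prop:finite}. The resulting pair $(\alpha,m)$ satisfies \eqref{nash}. Let $\Omega^0$ be a single point, and set $\Lambda\equiv\alpha$ and $\mu\equiv m$. The recommendation is admissible, with $\lambda=\alpha$. The two statements in \eqref{nash} are then the consistency and optimality conditions of Definition \ref{def:cce}. \qed

\begin{remark}[Comparison with the earlier proofs]
Two features account for the brevity of the argument. First, deviations stay in $\A$ and are tested one at a time, so \eqref{Jlip} replaces any analysis of the best response correspondence or of the deviating player's kernels. Second, the strong solution $X$ is needed in any case to obtain an open loop strategy. Once it is available, a mimicking process need not be constructed, and it suffices to identify the marginals of $X$.

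On the other hand, the minimax proof in \cite{CCF} avoids Brouwer's theorem and leads to a linear programming description of CCEs, developed in \cite{CCT}. Our proof does not provide such a description. We also note that, when $\nu$ has a moment of order greater than two, the conclusion \eqref{nash} already follows from \cite{La} and \cite{Ve}.
\end{remark}

\section{Approximate equilibria of the $N$-player game}\label{sec:N}

Let $(\xi^i,W^i)_{i\ge1}$ be the coordinates on the countable product of copies of $(\Omega^*,\prob^*)$. Let $\A_N$ be the set of $A$-valued processes which are progressively measurable for the augmented filtration of $(\xi^i,W^i)_{i\le N}$. An \emph{admissible recommendation profile} is a random vector $(\Lambda^1,\dots,\Lambda^N)$ in $\A_N^N$, defined on a space chosen by the mediator, whose components are admissible as in Definition \ref{def:cce} with this filtration in place of $\mathbb{F}^*$. We write $\lambda^i$ for the associated processes.

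When the players use processes $\gamma^1,\dots,\gamma^N$, their states solve the Lipschitz system
\[
dX^j_t=b(t,X^j_t,\mu^N_t,\gamma^j_t)dt+dW^j_t,\quad X^j_0=\xi^j,\qquad\mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},
\]
and player $i$ pays $\E[\int_0^Tf(t,X^i_t,\mu^N_t,\gamma^i_t)dt+g(X^i_T,\mu^N_T)]$. The profile is an \emph{$\eps$-CCE} if no player $i$ can lower her cost by more than $\eps$ by replacing $\lambda^i$ with some $\beta\in\A_N$, while every other player $j$ keeps $\lambda^j$.

\begin{theorem}[Approximation]\label{thm:N}
Let Assumptions A hold, and let $(\Lambda,\mu)$ be any coarse correlated solution. For every $N\ge2$, the profile constructed below is an $\eps_N$-CCE, where $\eps_N\to0$.
\end{theorem}

\subsection{Construction of the recommendation profiles}

After a change on a null set, $\Lambda$ and $\mu$ are Borel. Let $\rho$ be the law of $\mu$, and let $\kappa(m,\cdot)$ be a regular version of $\prob^0(\cdot\mid\mu=m)$. The mediator uses the space $(\Omega^0)^N$ with the probability $\int\kappa(m,\cdot)^{\otimes N}\rho(dm)$. Its coordinates $\omega_0^i$ satisfy $\mu(\omega_0^1)=\dots=\mu(\omega_0^N)$ a.s., and we still write $\mu$ for this common value. The triples $\theta^i=(\omega^i_0,\xi^i,W^i)$ have law $\prob^0\otimes\prob^*$ and are conditionally i.i.d.\ given $\mu$.

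Let $\Lambda^i$ be the image of $\Lambda(\omega_0^i)$ under the isometry $\alpha\mapsto\alpha(\xi^i,W^i)$ from $\A$ into $\A_N$. The map $\theta^i$ preserves the measures and respects the filtrations. So $\lambda^i=\lambda\circ\theta^i$ is progressively measurable and is associated to $\Lambda^i$. The profile $(\Lambda^1,\dots,\Lambda^N)$ is therefore admissible.

\subsection{Proof of Theorem \ref{thm:N}}

Take $L^2$ norms in \eqref{growth} conditionally on $\mu$. By consistency, $|\mu_t|\le C(1+\int_0^t|\mu_s|ds)$ a.s.\ for each $t$, and hence for all $t$ at once by continuity. Thus $\|\mu\|\le C$ a.s.

The process $Y^j=X^{\lambda,\mu}\circ\theta^j$ solves \eqref{state} with data $(\xi^j,W^j,\lambda^j,\mu)$. Given $\mu$, the variables $Y^j_t$ are i.i.d.\ with law $\mu_t$. Let $\eta_t$ be their empirical measure. Then $\E[\W^2(\eta_t,\mu_t)\mid\mu]$ is at most $4\|\mu\|^2$, and it tends to zero by the law of large numbers in $\Ptwo$ \cite[(5.19)]{CD}. Put $R^1=1+|\xi^1|+\|W^1\|$ and $e_t=\W(\eta_t,\mu_t)+R^1/\sqrt N$. By dominated convergence,
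\[
\delta_N^2:=\E\Big[e_T^2+\int_0^Te_t^2\,dt\Big]\longrightarrow0 .
\]

By symmetry, it is enough to treat player $1$. Suppose that she uses $\gamma\in\A_N\cup\{\lambda^1\}$ while the others follow the recommendation. Let $Z^1$ solve \eqref{state} with data $(\xi^1,W^1,\gamma,\mu)$, and let $G(\gamma)$ be the corresponding cost \eqref{cost}. Put $Z^j=Y^j$ for $j\ge2$, and $\Delta_t=\max_j|X^j_t-Z^j_t|$. By \eqref{growth}, $\|Z^1\|+\|Y^1\|\le CR^1$, so
\[
\W(\mu^N_t,\mu_t)\le\Delta_t+\frac{|Z^1_t-Y^1_t|}{\sqrt N}+\W(\eta_t,\mu_t)\le\Delta_t+Ce_t .
\]
Subtracting the state equations gives $\Delta_t\le L\int_0^t(2\Delta_s+Ce_s)ds$, and so $\Delta_t\le C\int_0^Te_sds$. Therefore $h_t=|X^1_t-Z^1_t|+\W(\mu^N_t,\mu_t)$ satisfies $\E[h_T^2+\int_0^Th_t^2dt]\le C\delta_N^2$.

By (A.3), replacing $(X^1_t,\mu^N_t)$ with $(Z^1_t,\mu_t)$ changes $f$, or $g$ when $t=T$, by at most $C(R^1+h_t)h_t$. So the cost of player $1$ differs from $G(\gamma)$ by at most $C(\delta_N+\delta_N^2)$, with $C$ independent of $N$ and $\gamma$.

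It remains to compare the values of $G$. By construction, $G(\lambda^1)=\J(\Lambda,\mu)$. For $\beta\in\A_N$, choose a version which is progressively measurable for the unaugmented filtration. Freezing $(\xi^j,W^j)_{j=2}^N$ at a value $z$ turns it into a strategy $\beta^z\in\A$. The frozen variables are independent of $(\mu,\xi^1,W^1)$, and \eqref{state} is solved pathwise. By Fubini's theorem and optimality,
\[
G(\beta)=\int\J(\beta^z,\mu)\,(\prob^*)^{\otimes(N-1)}(dz)\ge\J(\Lambda,\mu)=G(\lambda^1).
\]
The theorem follows with $\eps_N=2C(\delta_N+\delta_N^2)$. \qed

\appendix
\section{Uniqueness for the Fokker--Planck equation}\label{app}

For bounded $B$, uniqueness in \eqref{FP} is a standard contraction argument in total variation. A Gaussian weight which narrows with time extends it to drifts of linear growth.

\begin{lemma}\label{lem:unique}
Let $B$ be Borel with $|B(t,x)|\le M(1+|x|)$. Then at most one flow $m\in\M$ satisfies \eqref{FP}.
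\end{lemma}

\begin{proof}
Let $u_t$ be the difference of two solutions, so that
\begin{equation}\label{diff}
\langle\varphi,u_t\rangle=\int_0^t\langle B(s,\cdot)\cdot\nabla P_{t-s}\varphi,u_s\rangle\,ds .
\end{equation}
Let $\bar u_t$ be the total variation measure of $u_t$. For bounded continuous $w\ge0$, the integral $\langle w,\bar u_t\rangle$ is the supremum of $\langle\varphi,u_t\rangle$ over $\varphi\in\mathcal{C}_c^\infty(\R^d)$ with $|\varphi|\le w$. In particular, it is lower semicontinuous in $t$, so $\bar u$ is a measurable kernel.

Choose $\tau=T/k$, with the integer $k$ so large that $M\sqrt d\,(2\sqrt\tau+4\sqrt\pi\,\tau)\le\frac12$. Put
\[
\vartheta=\frac1{8\tau^2},\qquad w_t(x)=e^{-\vartheta t|x|^2},\qquad I=\int_0^\tau\langle w_t,\bar u_t\rangle\,dt\le2\tau .
\]
Let $0\le s<t\le\tau$, $r=t-s$ and $|\varphi|\le w_t$. We have $\nabla P_r\varphi(x)=r^{-1}\E[W_r\varphi(x+W_r)]$. The Cauchy--Schwarz inequality and a Gaussian integral give
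\[
|\nabla P_r\varphi(x)|\le\sqrt{\frac dr}\;\E[w_t(x+W_r)^2]^{1/2}
\le\sqrt{\frac dr}\,\exp\Big(-\frac{\vartheta t|x|^2}{1+4\vartheta tr}\Big)
\le\sqrt{\frac dr}\;e^{-\vartheta r|x|^2/2}\,w_s(x).
\]
The last step holds because $t/(1+4\vartheta tr)\ge t-4\vartheta t^2r\ge s+r/2$.

Insert this bound in \eqref{diff}, take the supremum over $\varphi$, and integrate over $t\in[0,\tau]$. By Tonelli's theorem,
\[
I\le I\cdot M\sqrt d\,\sup_{x}\,(1+|x|)\int_0^\tau\frac{e^{-\vartheta r|x|^2/2}}{\sqrt r}\,dr .
\]
The last integral is at most $2\sqrt\tau$, and for $x\neq0$ it is also at most $\sqrt{2\pi/\vartheta}\,/|x|=4\sqrt\pi\,\tau/|x|$. Hence $I\le I/2$, and $I=0$. So $u_t=0$ for almost every $t\le\tau$, and for every $t\le\tau$ by continuity. The shifted family $(u_{\tau+t})_t$ now satisfies \eqref{diff} with drift $B(\tau+\cdot,\cdot)$. After $k$ such steps, $u=0$ on $[0,T]$.
\end{proof}

\end{document}
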